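# Scale-free Networks on Lattices Are Ultrasmall

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the lattice embedding of scale-free networks, $P(k)\sim k^{-\lambda}$, in which sites are taken in random order and wired to their nearest unsaturated neighbors. Below the cutoff length of this embedding, the chemical distance was predicted to grow as $r^{d_{min}}$, with $d_{min}=(\lambda-2)/(\lambda-1-1/d)$. We prove that when the range parameter is at least a fixed power of $r$, the chemical distance between neighborhoods of bounded size is of order $\ln\ln r$. This holds for every $\lambda>2$ and every $d$, so $d_{min}=0$. For $\lambda\ge2+1/\sqrt2$ we obtain the exact asymptotic form, $2\ln\ln r/\ln\frac{2\lambda-2}{2\lambda-3}$. Above this value of $\lambda$, wiring to nearest neighbors gives shorter paths than wiring at random.

---

Networks with a power-law degree distribution often lie in physical space, where long links are costly. Without geometry, random networks of $N$ nodes have typical distances $2\ln\ln N/|\ln(\lambda-2)|$ for $2<\lambda<3$, and of order $\ln N$ for $\lambda>3$ [1,2]. Rozenfeld, Cohen, ben-Avraham and Havlin [3] placed such networks on a $d$-dimensional lattice, by a rule that economizes on link length and has a range parameter $A$. From a scaling argument and simulations they concluded that, below a cutoff $\xi\sim A^2$, the chemical distance $l$ and the Euclidean distance $r$ are related by

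$$l\sim r^{d_{min}},\qquad d_{min}=\frac{\lambda-2}{\lambda-1-1/d}.\tag1$$

Their sequel [4] retains this law. At fixed $A$ the network is a subgraph of a Boolean graph in which $l$ eventually grows at least linearly [5]. An anomalous law can therefore be exact only as $A\to\infty$.

In this Letter we find the law in that limit. It is doubly logarithmic, because saturation forces the last sites to act to make very long links. We first state the result, then estimate the density of unsaturated sites from both sides, and finally deduce the chemical distances.

Take a periodic lattice of side $R$, with $N=R^d$ sites, Euclidean distance $|x-y|$ and diameter $D$. The sites have independent degrees with $P(k)\propto k^{-\lambda}$, where $k\ge m\ge1$ and $\lambda>2$. Each site acts once, in uniformly random order. When $x$ acts, it scans the other sites by increasing distance, breaking ties by a fixed ordering of displacements. It links to each unsaturated $y$ that is not yet its neighbor and satisfies

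$$|x-y|\le A\min(k_x,k_y)^{1/d},$$

until it has $k_x$ links. This is the algorithm of [3], in the form spelled out in [4]. We allow $A=\infty$.

A given site may lie in a small component. We therefore use $l_w(x,x')$, the least chemical distance between a site within distance $w$ of $x$ and a site within distance $w$ of $x'$. Put

$$\theta=\frac{2\lambda-2}{2\lambda-3},\qquad \theta_+=\max\left\{\theta,\ \sqrt{\frac{2\lambda^2-6\lambda+5}{(\lambda-2)(2\lambda-3)}}\right\}.$$

Then $\theta_+=\theta$ exactly when $\lambda\ge2+1/\sqrt2$.

**Theorem.** *There is $a=a(d,\lambda)$ with the following property. For every $\varepsilon>0$ there are $w$ and $r_0$ such that, for any $R$, any sites $x,x'$ at distance $r\ge r_0$ and any $A\ge r^a$, with probability at least $1-\varepsilon$,*

$$(2-\varepsilon)\frac{\ln\ln r}{\ln\theta_+}\ \le\ l_w(x,x')\ \le\ (2+\varepsilon)\frac{\ln\ln r}{\ln\theta}.\tag2$$

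The lower bound also holds for $l(x,x')\ge l_w(x,x')$. For $A=\infty$ the theorem covers all large distances in the lattice. A pair of sites can realize $l_w$ for only boundedly many pairs $(x,x')$. Hence a nonvanishing expected fraction of all pairs have $l$ itself between the bounds (2), with $\ln\ln N$ in place of $\ln\ln r$.

To follow the construction in time, let $p=\lambda-2$ and let $x$ act at an independent exponential time $\tau_x$ of rate $p$. A site gains no links after acting, since by then it is either saturated or linked to all admissible unsaturated sites. Define the *quota* $q_x(t)$ as the number of links that $x$ lacks if $\tau_x>t$, and as zero otherwise. Call $x$ *open* if $q_x>0$. The set of open sites shrinks with time.

Let $\Gamma_x(t)$ be the set of sites to which $x$ would link if it acted at time $t$; it is empty if $x$ is not open. We write $B(z,\rho)$ for an open ball, and $C,c$ for positive constants independent of $R$ and $A$. For all $u>0$,

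$$\Pr(k>u)\le Cu^{-p-1},\qquad E[k;k>u]\le Cu^{-p},\tag3$$

and $\Pr(u\le k\le2u)\ge cu^{-p-1}$ for $u\ge m$.

The relevant scales are

$$\nu_t=e^{-(2p+1)t},\qquad V_t=e^{(2p+2)t}.$$

The following picture explains them and is not used in the proof. An action removes the actor's quota and an equal amount from its partners, so the density of quota decays as $e^{-2pt}$. This is the amount held by sites of degree above $e^t$ that have not yet acted. Those sites have density $\nu_t$, and each must search a volume $e^t/\nu_t=V_t$. That volume contains a site which survives until time $\theta t$, and whose own links are longer still.

We need two geometric facts. The first follows directly from the rule.

**(a)** *If $z$ makes a link of length at least $\rho$, where $\rho\le A$, then $B(z,\rho)$ contains at most $q_z$ open sites just before $z$ acts.*

**(b)** *A site $y$ receives links of length at most $A$ from sites of quota at most $u$ at a rate at most $Cu$.*

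For (b) we use Stone's cone argument [6]. Cover the directions at $y$ by finitely many cones of angular diameter below $60^\circ$. In one cone, consider the sites $z$ with $q_z\le u$, $|z-y|\le A$ and $y\in\Gamma_z$, and take the farthest. All the others are strictly closer to it than $y$ is, so they belong to its set $\Gamma_z$. There are thus at most $u$ such sites per cone. The bound is deterministic, so it remains valid conditionally on $k_y$ and $\tau_y$.

We now show that quota is conserved locally. Call an open site $x$ *$\rho$-long* if fewer than $q_x$ other open sites lie within distance $\rho$ of it. If $\rho\le A$ and $x$ is not $\rho$-long, then $\Gamma_x$ consists of exactly $q_x$ sites, all within distance $\rho$.

Long sites are controlled by a packing argument like the one for stable matchings [7]. For $1\le\rho\le\min(A,dR)$, cut the lattice into at most $CN/\rho^d$ cells of diameter at most $\rho$. A cell containing a $\rho$-long site of quota at most $u$ has at most $u$ open sites. Such sites therefore hold quota at most $u^2$ per cell. Using (3) for larger quotas, and choosing $u^{p+2}=\rho^de^{-pt}$,

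$$E[q_0(t);\,0\text{ is }\rho\text{-long}]\le C\left(e^{-pt}u^{-p}+u^2\rho^{-d}\right)\le Ce^{-2pt}(V_t/\rho^d)^\beta,\tag4$$

where $\beta=p/(p+2)$.

Translation invariance gives

$$\frac{d}{ds}\left(e^{2ps}Eq_0\right)=pe^{2ps}E(q_0-|\Gamma_0|).$$

We integrate up to time $t$, using (4) with $\rho^d=V_t$, and get

$$Eq_0(t)\le Ce^{-2pt}\qquad\text{if }V_t\le\min(A,R)^d.\tag5$$

Next, let $S_Q$ be the total quota in a cube $Q$ of side $L\le\min(A,R)$, and put $\eta_s=V_s/L^d$. We claim that

$$E\left|e^{2pt}S_Q(t)/L^d-\langle k\rangle\right|\le C\eta_t^{\,c}\qquad\text{if }\eta_t\le1.\tag6$$

At $t=0$ this follows by truncating the degrees at $L^{d/2}$ and using (3). An action of $x$ lowers $S_Q$ by $\Delta_x=q_x1_{x\in Q}+|\Gamma_x\cap Q|$. So $e^{2ps}S_Q$ has drift $pe^{2ps}$ times

$$2S_Q-\sum_x\Delta_x=\sum_{x\in Q}\left(q_x-|\Gamma_x\cap Q|\right)-\sum_{x\notin Q}|\Gamma_x\cap Q|.$$

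By translation invariance, the second sum has the same mean as $\sum_{x\in Q}|\Gamma_x\setminus Q|$, which is at most the first sum. Only sites that are $\rho$-long, or within $\rho$ of the complement of $Q$, contribute to the first sum. Take $\rho=L\eta_s^{1/(2d)}$. By (4) and (5), the drift has mean absolute value at most $CL^d(\eta_s^{\beta/2}+\eta_s^{1/(2d)})$.

Split the martingale part according to whether the actor's quota exceeds $u_s=e^s\eta_s^{-1/2}$.

- For the larger quotas, the mean total variation per unit time is at most $Ce^{2ps}L^de^{-ps}u_s^{-p}=CL^d\eta_s^{p/2}$.
- For the smaller quotas, $\Delta_x\le2u_s$. The variance per unit time is at most $Ce^{4ps}u_sL^dEq_0\le CL^{2d}\eta_s^{1/2}$.

Since $\eta_s$ grows exponentially, integration over $s\le t$ proves (6).

The remaining estimates involve a large parameter $T$, which we call the *stage*. Fix a small $\delta>0$, on which the constants may depend, and set

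$$\Lambda=e^{\delta T},\qquad W=e^{bT}.$$

We always assume $A\ge W$. "With high probability" (w.h.p.) will mean with failure probability at most $Ce^{-cT}$. Union bounds over polynomially many events in $T$ preserve this property.

If $W\ge D$, no link is longer than $W$. Otherwise, by (4), the mean number of links longer than $W$ made at a given site by time $2T$ is at most $C(V_{2T}/W^d)^\beta$. We fix $b=b(d,\lambda)\ge2\theta_+$ so large that

$$\Pr(\text{a given site has a link longer than }W\text{ by time }2T)\le Ce^{-(4p+3)T}.\tag7$$

Our first estimate says that open sites are not too scarce.

**(I)** *Fix a site $o$ and a time $s\le2T$. W.h.p. every ball $B(z,\rho)$ with $\rho^d\ge\Lambda V_s$, $\rho\le\min(W,D)$ and $|z-o|\le3\rho$ contains at least $\rho^d\nu_s/\Lambda$ open sites at time $s$.*

Each such ball contains a cube of side $L\ge c\rho$ from a fixed family of $O(T)$ cubes, with boundedly many on each dyadic scale. By (6), each cube w.h.p. holds quota at least $cL^de^{-2ps}$. By (3) and Markov's inequality, sites of degree above $\Lambda^{1/2}e^s$ w.h.p. hold less than half of this amount. The cube then has at least $cL^d\nu_s\Lambda^{-1/2}$ open sites, which proves (I).

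We turn to the survival of highly connected sites. A *class* $H$ is the set of sites with $k\in[\kappa,2\kappa]$ and $\tau\in I$. Here $m\le\kappa\le e^{2T}$, and $I$ is $(t',t'+1]$ or $(t',\infty)$ with $0\le t'\le2T$. A class has density at least $ce^{-(4p+2)T}$. By (7), given $y\in H$, w.h.p. $y$ has no link longer than $W$ by time $2T$.

We also use a counting principle. Suppose that a property of $y$ holds w.h.p. given $y\in H$, and that a region contains on average $n\ge e^{cT}$ members of $H$. Then w.h.p. at least $n/2$ members in the region have the property. This follows from Chebyshev's inequality for the number of members and Markov's inequality for the number of exceptions.

**(II)** *Let $t\le2T$ and $\kappa\ge\Lambda^2e^t$. Given $y\in H$, w.h.p. $y$ receives at most $\Lambda^2e^t$ links by time $t$.*

Let $s$ run through the positive numbers among $t,t-1,\dots$, and put

$$f_s=\Lambda^{(p+2)/(p+1)}e^s,\qquad H_s=\{k\in[3f_s,6f_s],\ \tau>s\}.$$

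We first show that, given $y\in H_s$, w.h.p. $y$ receives at most $f_s$ links during $(s-1,s]$. Let $u=\Lambda e^s$ and $\rho_0^d=\Lambda^{p+2}V_s$.

Let $G_y$ be the event that the bound in (I) holds for all balls with $\rho_0\le\rho\le\min(W,D)$ and $|z-y|\le2\rho$. It is void if $\rho_0>D$. Otherwise, the event in (I) implies $G_y$ for every $y\in B(o,\rho_0)$. The number $X$ of members of $H_s$ in this ball is binomial with mean at least $ce^s$, so $EX^2\le C(EX)^2$. Averaging over $y$ in the ball and applying the Cauchy–Schwarz inequality,

$$\Pr(G_y\text{ fails}\mid y\in H_s)\le\frac{E[X;\text{(I) fails}]}{EX}\le C\Pr(\text{(I) fails})^{1/2}.$$

On $G_y$, each link of length at most $W$ received during $(s-1,s]$ comes from a site $z$ of one of three kinds.

1. Its quota is at most $u$. By (b), the mean number of such links is at most $Cu$.
2. It has $k_z>u$, $\tau_z>s-1$ and $|z-y|\le\rho_0$. The mean number of such sites is at most $C\rho_0^de^{-ps}u^{-p-1}=Cu$.
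3. It has $2^j\rho_0<|z-y|\le2^{j+1}\rho_0$ for some $j\ge0$. Then (a) and $G_y$ force $k_z\ge2^{jd}u$. The mean number of sites with this degree and position, and with $\tau_z>s-1$, is at most $C2^{-jdp}u$.

The total is at most $Cu=C\Lambda^{-1/(p+1)}f_s$, so Markov's inequality gives the assertion for $H_s$.

Now let $y\in H$, and suppose that $(s-1,s]$ is the first interval in which $y$ receives more than $f_s$ links. Run the algorithm again with $(k_y,\tau_y)$ redrawn from $H_s$ and all else unchanged. The two runs agree as long as $y$ is open in both and receives no link longer than $A$.

Before the excess link arrives, $y$ has received at most $\sum_{s'\le s}f_{s'}<2f_s$ links, while its degree is at least $3f_s$ in both runs. So the excess also occurs in the second run, unless $y$ receives a link longer than $W$ in one of the runs. Both alternatives have probability at most $Ce^{-cT}$. Summing over $s$ and using $2f_t\le\Lambda^2e^t$ proves (II).

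The next estimate is the converse of (I): around a typical point, open sites are not too plentiful. Put

$$J=6p+4+d+1/p,\qquad \rho_T^d=V_T/\Lambda^J.$$

**(III)** *Suppose $V_T\le N$, and fix a site $o$. W.h.p., at time $T$, the ball $B(o,\rho_T)$ contains at most $\Lambda^Je^T$ open sites, and the ball about $o$ of radius $(\nu_T\Lambda^{2J+1})^{-1/d}$ contains none.*

Let $\kappa=e^T/\Lambda$ and $H=\{k\in[\kappa,2\kappa],\ \tau>T\}$. This class has density of order $e^{-2pT}\Lambda^p/\kappa$. Condition on $y\in H$. By (5), the mean of $q_y(T)$ is at most $C\kappa\Lambda^{-p}$, so w.h.p. $y$ receives at least $\kappa/2$ links by time $T$. By (II), w.h.p. at most $\kappa/\Lambda$ of them arrive by time $t_1=(1-4\delta)T$.

Set $\rho_1^d=V_T\Lambda^{-6p-4}$ and $u'=\Lambda^{3+1/p}e^T$. Among the links that arrive during $(t_1,T]$, three kinds are rare.

1. Links of length at most $W$ from sites of quota at most $\kappa/\Lambda$ have conditional mean number at most $CT\kappa/\Lambda$, by (b).
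2. Links from sites of degree above $\kappa/\Lambda$ within distance $2\rho_1$ have conditional mean number at most $C\rho_1^de^{-pt_1}(\kappa/\Lambda)^{-p-1}=C\kappa/\Lambda$.
3. Links from sites of degree above $u'$ have unconditional mean number at most $Ce^{-pt_1}u'^{-p}=Ce^{-2pT}\Lambda^{p-1}$, by translation invariance. Dividing by the density of $H$ bounds the conditional mean by $C\kappa/\Lambda$.

Hence w.h.p. $y$ receives a link of length in $(2\rho_1,W]$ from a site $z$ of degree at most $u'$. By (a), the ball $B(z,|z-y|)$ has at most $u'$ open sites at time $T$.

Let $Z$ be the set of sites $z'$ for which $B(z',\rho_1)$ has at most $u'$ open sites at time $T$. Moving from $y$ toward $z$ and rounding to the lattice shows that $\mathrm{dist}(y,Z)\le\rho_1+2\sqrt d$. The ball $B(o,\rho_T)$ contains on average at least $e^{T/2}$ members of $H$. By the counting principle, now without conditioning, w.h.p.

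$$\mathrm{dist}(o,Z)\le\rho_1+\rho_T+2\sqrt d.$$

To place $o$ well inside one of these balls, let $U(\rho)$ be the volume of the $\rho$-neighborhood of $Z$ in the continuous torus. We use Kneser's inequality [8],

$$U(\alpha\rho)\le\alpha^dU(\rho)\qquad(\alpha\ge1).$$

It holds because each Voronoi cell of the periodic lift of $Z$ is star-shaped about its center. By translation invariance, $N\Pr(\mathrm{dist}(o,Z)\le\rho)$ lies between $EU(\rho-\sqrt d)$ and $EU(\rho+\sqrt d)$. Since $\rho_T\le\rho_1/\Lambda$, we obtain

$$\Pr\big(\mathrm{dist}(o,Z)\le\rho_1-\rho_T\big)\ge(1-C/\Lambda)(1-Ce^{-cT}).$$

On this event $B(o,\rho_T)$ lies in a ball with at most $u'\le\Lambda^Je^T$ open sites, which is the first assertion.

On the same event, at most $C\Lambda^Je^T/(\nu_T\Lambda^{2J+1})=C\rho_T^d/\Lambda$ sites of $B(o,\rho_T/2)$ lie within $(\nu_T\Lambda^{2J+1})^{-1/d}$ of an open site. Translation invariance gives the second assertion.

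When $V_T$ reaches the size of the lattice, we need one more estimate.

**(IV)** *Suppose $V_T=N$ and $A\ge D$. W.h.p. all sites that are open at time $(1+5\delta)T$ have a common neighbor.*

Take $t=(1+4\delta)T$, $\kappa=\Lambda^3e^T$ and $H=\{k\in[\kappa,2\kappa],\ \tau>t\}$. By (II), a member of $H$ w.h.p. receives at most $\kappa/\Lambda$ links by time $T$. During $(T,t]$ it receives on average at most $CTe^T$ links from quotas up to $e^T$, by (b). It receives on average at most $CNe^{-pT}e^{-(p+1)T}=Ce^T$ links from larger degrees. Thus w.h.p. it keeps a quota of at least $\kappa/2$. By the counting principle, the total quota w.h.p. satisfies

$$S(t)\ge cNe^{-pt}\kappa^{-p}=c\Lambda^pNe^{-2pt}.$$

Let $\sigma$ be the first time at which some open site $z$ has a quota at least equal to the number of other open sites. Before $\sigma$, every action removes exactly twice the actor's quota. So $e^{2ps}S(s)$, stopped at $\sigma$, is a martingale of mean $N\langle k\rangle$. Markov's inequality and the last display give $\sigma\le t$ w.h.p.

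The inequality defining $z$ persists until $z$ acts: an action of another open site lowers $q_z$ by at most one, and closes that site. With probability $1-\Lambda^{-p}$, $z$ acts within a further time $\delta T$. It then links to every remaining open site, which proves (IV).

We can now bound the chemical distance from above, using a chain of growing hubs as in [1,2]. Call $y$ a *$T$-hub* if $\tau_y\in(T,T+1]$ and its quota exceeds $\Lambda^Je^T$ when it acts. Apply (II), with $t=T+1$, to the class with $\kappa=\Lambda^{J+1}e^T$ and $I=(T,T+1]$. The counting principle shows that w.h.p. there is a $T$-hub in $B(x,\rho'_T)$, where

$$(\rho'_T)^d=\nu_T^{-1}\Lambda^{(J+1)(p+1)+1},$$

provided that $\rho'_T\le R$.

Fix $1<g<\theta=(2p+2)/(2p+1)$. For small $\delta$ and large $T$ we have $1+5\delta<g$ and $\rho'_T\le\rho'_{gT}\le\rho_T/6$. On the event in (III), a $T$-hub $y\in B(x,\rho_T/6)$ has more quota than there are open sites in $B(x,\rho_T)$. It therefore links to every open site within distance $2\rho_T/3$. These include any $gT$-hub in $B(x,\rho'_{gT})$, which is still open when $y$ acts.

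Let $T_*$ be the smaller of the solutions of $\rho_T=6r$ and $V_T=N$. It is of order $\ln r$. Put $T_j=g^{j-n}T_*$, choosing $n$ so that $T_0\in[T^\circ,gT^\circ)$ for a large constant $T^\circ$. Then

$$n=\frac{\ln\ln r}{\ln g}+O(1).$$

The condition $A\ge r^a$, with $a=a(d,\lambda)$ large, ensures $A\ge W$ at every stage.

Except with probability $C\sum_je^{-cT_j}$, there is a path $y_0,\dots,y_{n+1}$ in which $y_j$ is a $T_j$-hub in $B(x,\rho'_{T_j})$. There is likewise a path $y'_0,\dots,y'_{n+1}$ around $x'$. The two paths join in one of two ways.

- If $\rho_{T_*}=6r$, then $|y_n-y'_{n+1}|\le\rho_{T_*}/2$, so these two sites are linked.
- Otherwise $V_{T_*}=N$ and $R\le r^2$, so $A\ge D$. By (IV), w.h.p. $y_{n+1}$ and $y'_{n+1}$ have a common neighbor.

Thus $l_w(x,x')\le2n+4$ with $w=\rho'_{gT^\circ}$. Taking $g$ close to $\theta$ and $T^\circ$ large proves the upper bound in (2).

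For the lower bound, we follow both the extent of a chemical neighborhood and the time until which its sites remain open. Fix $g\in(\theta_+,2\theta_+)$ and take $\delta$ small. Write

$$\Omega(v)=B(x,e^{v/d}),\qquad t(v)=\frac{v}{2p+1-(2J+1)\delta}.$$

If $e^{gv}\le N$, then with failure probability at most $Ce^{-cv}$:

- **(i)** no site of $\Omega(v)$ is open at time $t(v)$;
- **(ii)** all links made by the actions of sites of $\Omega(v)$ lie in $\Omega(gv)$;
- **(iii)** if $z$ acts by time $t(v/g)$ and links to $\Omega(v)$, then all links made by this action lie in $\Omega(gv)$.

Statement (i) is (III) at stage $t(v)$. For the others, work at stage $T=v$ and put $\rho=e^{gv/d}/4$. Since $g>\theta$, we have $\rho^d\ge\Lambda V_s$ for all integers $s\le t(v)+1$. We may assume that (I) holds about $x$ at these times. By (7), we may also assume that no link longer than $W$ touches $\Omega(v)$ by then.

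If (i) holds and (ii) fails, some $z\in\Omega(v)$ makes a link of length at least $\rho$ during an interval $(s-1,s]$ with $s\le t(v)+1$. By (a) and (I), $k_z\ge\rho^d\nu_s/\Lambda$. The mean number of sites of $\Omega(v)$ with this degree and $\tau_z>s-1$ is at most

$$C\Lambda^{p+1}\exp\left[v-(p+1)gv+(2p^2+2p+1)s\right].$$

The exponent increases with $s$. At $s=v/(2p+1)$ it equals $(p+1)(\theta-g)v<0$. This proves (ii) for small $\delta$.

Suppose next that $z$ violates (iii), acting during $(s-1,s]$ with $s\le t(v/g)+1$. Let $\rho^*$ be the smaller of $W$ and the length of the longest link that $z$ makes. Then $\rho^*\ge\rho$, say $2^j\rho\le\rho^*<2^{j+1}\rho$. Also $|z-x|\le e^{v/d}+\rho^*\le3\cdot2^j\rho$. By (a) and (I), $k_z\ge(2^j\rho)^d\nu_s/\Lambda$. Summed over $j$, the mean number of such sites with $\tau_z>s-1$ is at most

$$C\Lambda^{p+1}\exp\left[-pgv+(2p^2+2p+1)s\right].$$

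At $s=v/[g(2p+1)]$ the exponent is negative precisely when

$$g^2>\frac{2p^2+2p+1}{p(2p+1)}.$$

This holds because $g>\theta_+$, and (iii) follows for small $\delta$.

Now put $v_n=g^nv_0$, where $v_0$ is so large that $\Omega(v_{-1})$ contains all sites within distance $w$ of $x$. Let $X_n$ be the set of sites at most $n$ links away from those sites. We claim that every site of $X_n$ lies in $\Omega(v_n)$, is no longer open at time $t(v_{n-1})$, and makes links only inside $\Omega(v_n)$ when it acts.

For $n=0$ this follows from (i) and (ii) at $v_{-1}$. For the inductive step, let $z$ be linked to $y\in X_n$.

- If $y$ made the link, then $z\in\Omega(v_n)$, and (i) and (ii) at $v_n$ apply.
- If $z$ made the link, it acted while $y$ was open, hence by time $t(v_n/g)$. Then (iii) at $v_n$ applies.

Continue up to the largest $n$ with $e^{v_n/d}\le r/(2\sqrt d)$. The conditions $e^{gv}\le N$ and $A\ge W$ hold at every step used, and again $n=\ln\ln r/\ln g+O(1)$. The total failure probability is at most $C\sum_je^{-cv_j}$, which is small for large $v_0$. The sets $X_n$ around $x$ and $x'$ are then disjoint, so $l_w(x,x')>2n$. Taking $g$ close to $\theta_+$ completes the proof of the theorem. ∎

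To summarize, the embedding of [3] is ultrasmall for every $\lambda>2$ when $A\ge r^a$. In particular, (1) is not the asymptotic law below the cutoff. Its derivation assigns links of length proportional to $k^{1/d}$ to a site of degree $k$. Hubs that act late instead reach a distance of about $k^{(2\lambda-2)/d}$, and they dominate the shortest paths. For $2+1/\sqrt2<\lambda<3$ one has $\theta>1/(\lambda-2)$. So for all $\lambda>2+1/\sqrt2$, a positive fraction of pairs at $A=\infty$ are closer than typical pairs in the randomly wired network [1,2].

The closest earlier result is that of Yukich [9], whose lattice networks are ultrasmall because long interaction ranges are assigned to the sites in advance. In scale-free percolation and related models, doubly logarithmic distances are obtained for degrees of infinite variance [10,11]. In all of these models a link depends only on its endpoints and on independent randomness. Here the degrees are prescribed, may have finite variance, and the long links result from competition for partners. For greedy wiring with prescribed degrees, earlier rigorous work has treated existence and percolation [12].

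Three questions are not settled here. For $2<\lambda<2+1/\sqrt2$, Eq. (2) gives the order of $l_w$ but not its constant. We have not shown that the upper bound holds for almost all connected pairs. Finally, the theorem does not describe the crossover to linear growth at distances beyond $A^{1/a}$.

**References**

[1] R. Cohen and S. Havlin, Phys. Rev. Lett. **90**, 058701 (2003).

[2] R. van der Hofstad, G. Hooghiemstra and D. Znamenski, Electron. J. Probab. **12**, 703 (2007); R. van der Hofstad, G. Hooghiemstra and P. Van Mieghem, Random Struct. Algorithms **27**, 76 (2005).

[3] A. F. Rozenfeld, R. Cohen, D. ben-Avraham and S. Havlin, Phys. Rev. Lett. **89**, 218701 (2002); cond-mat/0205613.

[4] D. ben-Avraham, A. F. Rozenfeld, R. Cohen and S. Havlin, Physica A **330**, 107 (2003); cond-mat/0301504.

[5] L. Lüchtrath, arXiv:2412.12796, proving a conjecture of C. Hirsch, arXiv:1411.6824.

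[6] C. J. Stone, Ann. Statist. **5**, 595 (1977).

[7] A. E. Holroyd, R. Pemantle, Y. Peres and O. Schramm, Ann. Inst. H. Poincaré Probab. Statist. **45**, 266 (2009).

[8] M. Kneser, Math. Nachr. **5**, 241 (1951).

[9] J. E. Yukich, J. Appl. Probab. **43**, 665 (2006).

[10] M. Deijfen, R. van der Hofstad and G. Hooghiemstra, arXiv:1103.0208.

[11] P. Gracar, A. Grauer and P. Mörters, arXiv:2108.11252.

[12] M. Deijfen, O. Häggström and A. E. Holroyd, arXiv:1002.1943.
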